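\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\title{Invariant tori of three dimensional maps with a degenerate angle:\\
sharp persistence and generic break-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytic action-angle-angle maps with the intersection property in which
one frequency, $\e g(z)$, is as small as the perturbation. Vaidya and Mezi\'c
obtained a positive measure family of invariant tori when $g''>0$ and the
perturbation has zero mean over the fast angle. We prove persistence for every
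$g$ that is not affine, and show that the tori miss a set of measure
$O(\e^{1/(m+2)})$, where $m\ge0$ is the largest order of a zero of $g$. Neither
the condition on $g$ nor the exponent can be improved. We also prove a converse.
For an open and dense set of perturbations without the zero mean condition,
volume-preserving or not, there is no continuous invariant graph for any small $\e$.
\end{abstract}

\section{Introduction}

Most invariant tori of a nondegenerate integrable Hamiltonian system survive a
perturbation of size $\e$. The survivors miss a set of measure $O(\sqrt\e)$
\cite{Nei81,Pos}, and the pendulum shows that this order is optimal. Arnold
\cite{Arn} also treated degenerate systems, in which some frequencies are of order
$\e$. A recent version with many scales is \cite{QGL}.

For maps with one action and two angles, invariant tori have codimension one and
so obstruct transport. When both frequencies are of order one, persistence is due
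to Cheng and Sun \cite{CS}, Xia \cite{Xia} and Herman (see \cite{Yoc}). Weak
nondegeneracy conditions of R\"ussmann's type \cite{Rus} are treated in \cite{CLH}.
Zhu, Huang and Liu \cite{ZHL} allow a small frequency, provided that the
perturbation is smaller still.

In fluid problems the slow frequency and the perturbation are often of the same
size. An example is a periodically forced Hill's vortex with strong swirl. The
Poincar\'e map then has the form
\begin{equation}\label{M}
M:\quad x_1=x+z+\e X(x,y,z),\qquad y_1=y+\e Y(x,y,z),\qquad z_1=z+\e Z(x,y,z),
\end{equation}
with angles $x,y$ and action $z$. Let a bar denote the mean over $x$. Vaidya and
Mezi\'c \cite{VM}, answering a conjecture in \cite{Mez}, obtained a Cantor family
of invariant tori of positive measure. They assume the intersection property,
$\bar Z=0$, and $\bar Y=g(z)$ with $g''\ge c>0$. We know of no later improvement
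for this class of maps. Here we determine exactly which $g$ can be allowed, and we
find the optimal bound for the measure that the tori leave uncovered.

When $\bar Z\ne0$, the averaged motion carries $z$ across the resonances
$2\pi p/q$. Piro and Feingold \cite{PF} observed that transport across the
adiabatic surfaces results, and Mezi\'c \cite{Mez} related this to periodic orbits
at the resonances. Asymptotic formulas for scattering on a resonance are given in
\cite{Nei05,VNM}. These works predict that tori are absent. We prove, for generic
perturbations and all small $\e$, that there is no invariant torus which is the
graph of a continuous function.

There are three difficulties. First, at distance $d$ from a resonance, a direct
estimate of the drift of the action is too large by a factor $1/d$. We recover this
factor by first solving an area-preserving problem with $y$ frozen. Second, near a
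resonance the corrections to the second derivative of the slow frequency are much
larger than $g''$, so a twist condition cannot be checked by perturbation. We
continue the frequencies to complex values of the action, around the resonance, and
check it there. Third, the classical converse KAM criteria \cite{Mat,MP} rest on
Birkhoff's Lipschitz bound for invariant circles, which is not available in three
dimensions. We use instead a blow-up at a resonance and an argument in the style of
Hopf's proof of ergodicity.

Section \ref{form} states the results. Section \ref{pers} proves persistence,
Section \ref{sharp} its sharpness, and Section \ref{break} the converse. An explicit
family is discussed in Section \ref{appl}, and Section \ref{conc} concludes.

\section{Formulation of the theorems}\label{form}

Let $\T=\R/2\pi\Z$, $G=[a,b]$ and $0<\sigma<1$. Let $\mathcal B$ be the Banach space
of triples $(X,Y,Z)$ that are real analytic, $2\pi$-periodic in $x,y$, and bounded on
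\[
D:\quad |\im x|<\sigma,\quad |\im y|<\sigma,\quad \dist(z,G)<\sigma .
\]
The triple in \eqref{M} may depend on $\e$ in any way. A fast frequency $f(z)$ with
$f'\neq0$ is reduced to \eqref{M} by taking $f(z)$ as the action. Fix $B>0$ and a real
analytic function $g$ on $\{\dist(z,G)<\sigma\}$.

\begin{assumption}\label{A1}
On $D$ we have $|X|,|Y|,|Z|\le B$, $\ |\bar Y-g(z)|\le B\e$ and $|\bar Z|\le B\e$.
\end{assumption}
\begin{assumption}\label{A2}
Every real analytic torus $z=\gamma(x,y)$ in $D$ meets its image under $M$.
\end{assumption}
\begin{assumption}\label{A3}
The function $g$ is not affine.
\end{assumption}

An \emph{invariant graph} is a set $\Gamma=\{z=\gamma(x,y)\}$, with $\gamma$ continuous
on $\T^2$, such that $M(\Gamma)=\Gamma$. A \emph{KAM torus} is a real analytic
invariant graph on which $M$ is analytically conjugate to a Diophantine translation.
The width of analyticity may depend on $\e$. Let $m$ be the largest order of a zero
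of $g$ in $G$, with $m=0$ if there is no zero.

\begin{theorem}\label{T1}
There are $\e_0,C>0$, depending only on $g,G,\sigma,B$, with the following property.
Under Assumptions \ref{A1}--\ref{A3} and for $0<\e<\e_0$, the map $M$ has a family of
KAM tori that covers $\T^2\times G$ up to a set of measure at most
\[
C\,\e^{1/(m+2)} .
\]
The frequencies of each torus satisfy
$\frac12\le\Omega_2/(\e g(\Omega_1))\le2$, and $|z-\Omega_1|\le C\e^{1/(m+2)}$ on it.
\end{theorem}

Under the hypotheses of \cite{VM} we have $m\le2$. The bound is then $C\e^{1/4}$ at
worst, and it is $C\sqrt\e$ if $g$ does not vanish.

\begin{theorem}\label{T2}
In each case below there are $\sigma,B,c>0$ such that, for every small $\e$, some map
satisfying Assumptions \ref{A1} and \ref{A2} has the stated property.
\begin{enumerate}
\item[(a)] If $g$ is affine: the map preserves volume and has no invariant graph.
\item[(b)] If $a<0<b$, and either $m=0$ or $g$ has a zero of order $m$ at $0$: a subset
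of $\T^2\times G$ of measure $c\,\e^{1/(m+2)}$ meets no KAM torus. For $m=0$ the map
preserves volume.
\end{enumerate}
\end{theorem}

For the converse, let $Y_k(y,z)$ and $Z_k(y,z)$ be the Fourier coefficients in $x$.
Consider three conditions on a triple in $\mathcal B$.
\begin{enumerate}
\item[(i)] There is no $z\in G$ with $\bar Z(\cdot,z)\equiv0$.
\item[(ii)] For some $y_0$, the vector $(\bar Y,\bar Z)$ has no zero on $\{y_0\}\times G$.
\item[(iii)] There is a set of reduced fractions $p/q$, with the numbers $2\pi p/q$ dense
in $G$, such that $\bar ZY_q-\bar YZ_q\ne0$ at all points $(y,2\pi p/q)$ where $\bar Z\ne0$.
\end{enumerate}
Let $\mathcal B_0\subset\mathcal B$ be the subspace defined by
$(X-Z)_x+Y_y+Z_z=0$ and $\iint Z\,dx\,dy=0$. These equations say that $M$ preserves
volume and has zero flux, to first order in $\e$.

\begin{theorem}\label{T3}
A triple satisfying {\rm(i)--(iii)} has a neighborhood $\mathcal N$ in $\mathcal B$, and
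there is $\e_0>0$, such that no map \eqref{M} with $(X,Y,Z)\in\mathcal N$ and
$0<\e<\e_0$ has an invariant graph in $\T^2\times G$.

Triples satisfying {\rm(i)--(iii)} are dense in $\mathcal B$ and in $\mathcal B_0$, so the
conclusion holds on an open and dense subset of each space. Moreover {\rm(iii)} can be
achieved by an arbitrarily small change that leaves $\bar Y$ and $\bar Z$ fixed.
\end{theorem}

If $\bar Z\not\equiv0$, then (i) holds on every interval that avoids finitely many
levels. If $\bar Z\equiv0$ and the triple is in $\mathcal B_0$, then $\bar Y_y=0$, and
Assumption \ref{A1} holds with $g=\bar Y$. So for volume-preserving maps, Theorems
\ref{T1} and \ref{T3} describe the two sides of the alternative $\bar Z\equiv0$,
$\bar Z\not\equiv0$.

\section{Proof of the persistence theorem}\label{pers}

We work near one resonance at a time. Three coordinate transformations make the map
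integrable up to a very small error. We then establish a twist condition and finish
with an infinite sequence of transformations.

Constants $C,c$ and those in $O(\cdot)$ depend only on $g,G,\sigma,B$. We choose a large
constant $A$ first and then take $\e$ small. Put
\[
\Lambda=\log(1/\e),\qquad \rho=\e^{1/(m+2)},\qquad \mu=\rho^m/A^2,\qquad
K=\lfloor\Lambda^9\rfloor,\qquad Q=100K .
\]
The symbol $\tO(\cdot)$ also allows dependence on $A$ and a fixed power of $\Lambda$.
For a reduced fraction $p/q$ with $q\le Q$ put
\[
\omega_*=2\pi p/q,\qquad R=4\pi/(qQ),\qquad r=A\rho q^{-3}.
\]
By Dirichlet's theorem the intervals $|z-\omega_*|\le R/2$ cover $G$. Fix one that meets
$G$. Note that
\begin{equation}\label{scales}
\e q^{-6}/r^2=\mu,\qquad \e/r=\tO(\rho\mu).
\end{equation}
Let $\mathcal Z$ be the finite set of zeros of $g$ in $G$, and define
\[
E=\{\omega\in\mathbb C:\ 10r\le|\omega-\omega_*|\le8R,\ \ \dist(\omega,\mathcal Z)\ge10A\rho\}.
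\]
For small $\e$ this is a disc with at most two holes, both centered on the real axis.
For $0<t\le9$ let $E_t$ be the $tr$-neighborhood of $E$, and let
\[
D_t=\{(\theta,\varphi,\omega):\ |\im\theta|,|\im\varphi|<t\sigma/50,\ \omega\in E_t\}.
\]
By \emph{scaled coordinates} we mean $(\theta,\varphi,\omega/r)$, and likewise $(x,y,z/r)$.
On $E_9$ we have
\begin{equation}\label{g}
|g|\ge c(A\rho)^m\ge cA^2\mu,\qquad |g'/g|\le C/r .
\end{equation}
For $\omega\in E_9$ and $0<|k|\le K$ we have $|k(\omega-\omega_*)|\le\pi/(2q)$. Therefore
$|e^{ik\omega}|\le C$ and
\begin{equation}\label{div}
|e^{ik\omega}-1|\ge c|\omega-\omega_*|\ge cr\quad\text{if } q\mid k,\qquad
|e^{ik\omega}-1|\ge c/q\ge cr\quad\text{if } q\nmid k .
\end{equation}
All transformations below are real for real arguments.

\subsection{First coordinate transformation}

Put $\nu(\omega)=\e q^{-6}|\omega-\omega_*|^{-2}+\e q^2$. Then $\nu=O(\mu)$ on $E_9$, and
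$\nu=\tO(\e)$ where $|\omega-\omega_*|\ge R/2$.

\begin{lemma}\label{L1}
There is a transformation $\Psi:\ x=\theta+u,\ y=\varphi,\ z=\omega+w$, which in scaled
coordinates is $O(\mu)$-close to the identity in $C^1(D_8)$, such that on $D_7$ the map
$\Psi^{-1}M\Psi$ has the form
\[
\theta_1=\theta+\omega+O(\e),\qquad
\varphi_1=\varphi+\e Y(\theta,\varphi,\omega)+O(\e\nu(\omega)),\qquad
\omega_1=\omega+O(\e\mu r).
\]
\end{lemma}

\begin{proof}
Regard $(\varphi,\omega)$ as parameters and put
$Z^0(x)=Z(x,\varphi,\omega)-\bar Z(\varphi,\omega)$. Let $\Pi$ be the projection onto the
harmonics $0<|k|\le K$. We solve
\begin{equation}\label{frozen}
\mathcal Lu:=u(\theta+\omega)-2u(\theta)+u(\theta-\omega)=\e\,\Pi\,[Z^0(\theta+u)],\qquad u=\Pi u .
\end{equation}
This is a truncation of the equation for invariant curves in the Lagrangian form of
\cite{LM}. The multiplier of $\mathcal L$ is $(e^{ik\omega}-1)(1-e^{-ik\omega})$.

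Use the algebra norm $\|u\|=\sum|u_k|e^{\sigma|k|/2}$. Write $u=u^{\rm r}+u^{\rm n}$, where
$u^{\rm r}$ collects the harmonics divisible by $q$. Consider the open set
$\|u^{\rm r}\|<\sigma/8$, $\|u^{\rm n}\|<\sqrt\e$. On it, $\|Z^0(\theta+u)\|\le C$. Since
$u^{\rm r}$ has period $2\pi/q$,
\[
\|[Z^0(\theta+u)]^{\rm r}\|\le\|(Z^0)^{\rm r}(\theta+u^{\rm r})\|+C\sqrt\e
\le Ce^{-\sigma q/4}+C\sqrt\e\le Cq^{-6}.
\]
By \eqref{div}, the image $v=\e\mathcal L^{-1}\Pi[Z^0(\theta+u)]$ satisfies
$\|v^{\rm r}\|\le C\e q^{-6}|\omega-\omega_*|^{-2}\le C\mu$ and $\|v^{\rm n}\|\le C\e q^2$.
For large $A$, the holomorphic map $u\mapsto v$ therefore sends our bounded, finite
dimensional domain into a compact subset of itself. By the Earle--Hamilton theorem
\cite{EH} such a map has a unique fixed point, which is the limit of its iterates. The
fixed point is holomorphic in the parameters, and $\|u\|=O(\nu)$.

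Put $w(\theta)=u(\theta)-u(\theta-\omega)$, so that $\|w\|=O(\nu)$. Its coefficients involve
only one small divisor. Hence, by \eqref{scales}, we also have
\[
\|w\|\le C\e q^{-6}/r+C\e q=O(\mu r).
\]
Cauchy's estimates now give the $C^1$ bound on $\Psi$.

The function $F=Z^0(\theta+u)$ has zero mean. Indeed $\langle(1+u')F\rangle=\langle Z^0\rangle=0$,
while
\[
\e\langle u'F\rangle=\e\langle u'\,\Pi F\rangle=\langle u'\mathcal Lu\rangle=0
\]
because $\mathcal L$ is symmetric and commutes with differentiation. Consequently
$\mathcal Lu=\e F+O(e^{-cK})$ on $D_9$.

Let $T(\theta,\varphi,\omega)=(\theta+\omega,\varphi,\omega)$. Since
$w(\theta+\omega)-w(\theta)=\mathcal Lu$, the components of $M\Psi-\Psi T$ are
\begin{align*}
&\e X\circ\Psi-\mathcal Lu=O(\e),\qquad\qquad
\e Y\circ\Psi=\e Y(\theta,\varphi,\omega)+O(\e\nu),\\
&\e Z\circ\Psi-\mathcal Lu=O(\e\|w\|+\e|\bar Z|+e^{-cK})=O(\e\mu r).
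\end{align*}
Apply $\Psi^{-1}$. It preserves the second coordinate, and its derivative in scaled
coordinates is $I+O(\mu)$.
\end{proof}

\subsection{Second coordinate transformation}

We shall use the following conjugation step twice. Let $T(\theta,p)=(\theta+\Omega(p),p)$,
with one or two angles $\theta$. Let $F=T+S+H$, where $S$ does not depend on $\theta$ and
$H$ has zero mean. Let $\chi$ be the zero mean trigonometric polynomial solving the
triangular system $\chi\circ T-DT\,\chi=H^{\le K}$, and put $\Phi=\id+\chi$. Taylor's
formula gives
\begin{equation}\label{step}
F\circ\Phi-\Phi\circ(T+S)=H^{>K}+O\big(|D(S+H)|\,|\chi|+|D\chi|\,|S|+|D^2T|\,|\chi|^2\big).
\end{equation}
When $\chi$ is small in $C^1$, the same bound holds for $\Phi^{-1}F\Phi-(T+S)$ on a
slightly smaller domain.

The next lemma adapts Neishtadt's averaging \cite{Nei84} and the interpolation of maps
by flows \cite{BG}.

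\begin{lemma}\label{L2}
After a further transformation, $\tO(\rho\mu)$-close to the identity in $C^1$ in scaled
coordinates, the map differs on $D_5$ by $O(e^{-\Lambda^7})$ from the time one map of an
analytic vector field $V$. This field is independent of $\theta$ and has the form
\[
\dot\theta=\alpha=\omega+\tO(\e),\qquad
\dot\varphi=\e\beta,\quad \beta=g(\omega)+O(\nu(\omega))+\tO(\rho\mu),\qquad
\dot\omega=O(\e\mu r).
\]
\end{lemma}

\begin{proof}
Apply \eqref{step} $n=\lfloor\Lambda^7\rfloor$ times in scaled coordinates, with
$p=(\varphi,\omega/r)$, passing from $D_t$ to $D_{t-1/n}$ each time. Here $T$ is linear. It
changes $\im\theta$ by $O(R)=o(1/n)$. Each use of Cauchy's estimate costs a factor $\tO(1)$.

Suppose $|S|=O(\e)$ and $|H|\le h\le C\e$. The off-diagonal entry of $DT$ equals $r$, so
\eqref{div} gives $|\chi|=\tO(h/r)$. Also $|H^{>K}|=\tO(e^{-cK/n})h$. The new error is thus
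$\tO(\e/r)h=\tO(\rho\mu)h$. We add its mean to $S$ and continue. After $n$ steps we have
$|H|\le e^{-\Lambda^7}$ on $D_6$, and $S$ has changed by $\tO(\e\rho\mu)$ in total.

In the variables $(\e\theta,\varphi,\omega/r)$ the map $\bar F=T+S$ is $O(\e)$-close to the
identity, and its displacement is independent of $\theta$. Put $V_0=\bar F-\id$ and
$V_{j+1}=V_j+\bar F-\exp V_j$. For small vector fields $V$ and $U$,
\[
\exp(V+U)-\exp V-U=O\big(|DV|\,|U|+|DU|(|V|+|U|)\big).
\]
So the error $\bar F-\exp V_j$, initially $\tO(\e^2)$, is multiplied by $\tO(\e)$ at each
step, at the cost of decreasing $t$ by $1/(2n)$. Take $V=V_n$. It equals $V_0+\tO(\e^2)$ in
these variables. Lemma \ref{L1} and Assumption \ref{A1} give the stated form.
\end{proof}

\subsection{Third coordinate transformation}

\begin{lemma}\label{L3}
There is a bounded holomorphic function $\Omega=(\Omega_1,\Omega_2)$ on $E_3$ with
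\begin{gather}
\Omega_1(J)=J+O(r/A^2),\qquad \Omega_2(J)=\e g(J)\,(1+O(A^{-2})),\label{Om}\\
\Omega_2(J)=\e\,(g(J)+\tO(\rho))\quad\text{if } |J-\omega_*-iR|<R/3.\label{Om2}
\end{gather}
There are also coordinates $(\xi,\zeta,J)$, with $|J-z|<r$ and bounded Jacobian
determinant on the real domain, in which $M$ takes the form
\begin{equation}\label{nf}
(\xi,\zeta,J)\mapsto(\xi+\Omega_1(J),\ \zeta+\Omega_2(J),\ J)+O(e^{-\Lambda^7/3})
\end{equation}
for $|\im\xi|$, $|\im\zeta|$, $\dist(J,E\cap\R)<\e^C$. Analytic graphs
$J=\gamma(\xi,\zeta)$ with slope at most $\e^C$ are graphs over $(x,y)$.
\end{lemma}

\begin{proof}
By \eqref{g}, $\beta=g\,(1+O(A^{-2}))$, and $f:=\dot\omega/\dot\varphi=O(r/A^2)$. Write
$\langle\cdot\rangle$ for the mean in $\varphi$, and $\partial^{-1}$ for the zero mean
primitive of the zero mean part. For $J\in E_4$ the map
$W\mapsto J+\partial^{-1}f(\cdot,W)$ is a contraction of the ball $|W-J|\le r/4$ of periodic
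holomorphic functions. Its fixed point is a translated curve in R\"ussmann's sense:
\[
W_\varphi=f(\varphi,W)-\lambda(J),\qquad |W-J|+|\lambda|=O(r/A^2).
\]
On $E_3$ we have $W_J=1+O(A^{-2})$. Define $J$ by $\omega=W(\varphi,J)$. Along $V$,
\[
\dot J=\e\beta\lambda(J)/W_J .
\]

For real $J$ the torus $\omega=W(\varphi,J)$ has slope $O(A^{-2})$ in scaled coordinates. By
Lemmas \ref{L1} and \ref{L2} it is a graph over $(x,y)$, so it meets its image. On this
torus the map changes $J$ by $\e g(J)\lambda(J)(1+O(A^{-2}))+O(e^{-\Lambda^7})$. Hence
$|\lambda(J)|\le\e^{-C}e^{-\Lambda^7}$ for real $J\in E_2$. By the two constants theorem,
$|\lambda|\le e^{-\Lambda^7/2}$ within distance $cr$ of $E\cap\R$.

Evaluate $\alpha$ and $\beta$ at $\omega=W(\varphi,J)$ and put
\[
\Omega_2=\frac{\e}{\langle1/\beta\rangle},\qquad
\Omega_1=\frac{\langle\alpha/\beta\rangle}{\langle1/\beta\rangle},\qquad
\zeta=\varphi+\partial^{-1}\frac{\Omega_2}{\e\beta},\qquad
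\xi=\theta-\partial^{-1}\frac{\alpha-\Omega_1}{\e\beta}.
\]
By \eqref{g}, $\beta=g(J)(1+O(A^{-2}))$, which gives \eqref{Om}. In the disc of \eqref{Om2}
we have $\beta=g(J)+\tO(\rho)$ and $|g(J)|\ge cR^m$, which gives \eqref{Om2}.

The change $(\theta,\varphi,J)\mapsto(\xi,\zeta,J)$ is triangular, with
$\zeta_\varphi=1+O(A^{-2})$. It and its inverse have derivatives bounded by $\e^{-C}$. In the
new coordinates $V=(\Omega_1,\Omega_2,0)+O(\e^{-C}|\lambda|)$. The remaining assertions follow.
\end{proof}

\subsection{The twist condition}

Put $\Delta=\Omega_1'\Omega_2''-\Omega_1''\Omega_2'$, and let
\[
I_*=\{J\in\R:\ 160r\le|J-\omega_*|\le R,\ \ \dist(J,\mathcal Z)\ge160A\rho\}.
\]

\begin{lemma}\label{L4}
The set of $J\in I_*$ with $|\Delta(J)|\le e^{-\Lambda^5}$ has measure at most $\e$.
\end{lemma}

\begin{proof}
By Assumption \ref{A3}, $g''\not\equiv0$, so $|g''(\omega_*+iR)|\ge cR^C$. By \eqref{Om},
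\eqref{Om2} and Cauchy's estimates,
\[
|\Delta(\omega_*+iR)|=\e\,|g''(\omega_*+iR)+\tO(\rho)|\ge\e^2 .
\]
Also $|\Delta|\le\e^{-C}$ on $E$. Thus $F=\e^C\Delta$ satisfies $|F|\le1$ on $E$ and
$|F(\omega_*+iR)|\ge e^{-C\Lambda}$.

Say that a set $U$ \emph{controls} a set $U'$ with exponent $\kappa$ if
$\sup_{U'}|F|\le(\sup_U|F|)^\kappa$. We use Hadamard's three circles theorem in two ways.
Along a chain of boundedly many overlapping discs of comparable size, whose doubles lie
in $E$, it gives control with exponent $c$. If the annulus
$t_1\le|\omega-\omega_0|\le2t_2$ lies in $E$ and $\e\le t_1\le t_2\le1$, its inner circle
controls $\{t_1\le|\omega-\omega_0|\le\frac32t_2\}$ with exponent $c/\Lambda$.

Take $J\in I_*$. Let $\omega_0$ be the nearest center of a hole, $d=|J-\omega_0|\le R$, and
$\ell$ the distance between the two centers ($\ell=\infty$ if there is only one). By the
definition of $I_*$, the holes have radii at most $d/16$ and $(d+\ell)/16$. For
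$d\le t\le R$ let $B_t$ be the disc of radius $t/8$ about $\omega_0+it$. Chains of discs show
that the following hold with exponent $c$:
\begin{itemize}
\item the disc $|\omega-J|\le d/40$ controls $B_d$, by way of the point $J+id$;
\item $B_t$ controls $B_{t'}$ if $t\le t'\le16t$;
\item $B_R$ controls the point $\omega_*+iR$.
\end{itemize}
Unless $\ell/4<t<4\ell$, the annulus $t/2\le|\omega-\omega_0|\le2t$ lies in $E$, and then
$B_t$ controls the circle $|\omega-\omega_0|=t$ with exponent $c$. So each of the ranges
$t\le\ell/4$ and $t\ge4\ell$ is crossed with exponent $c/\Lambda$, and the range between them
with exponent $c$. Altogether
\[
\max_{|\omega-J|\le d/40}|F|\ge e^{-C\Lambda^3}.
\]

Cartan's estimate \cite[Ch.~I, Theorem 11]{Lev} implies the following. If $F$ is
holomorphic with $|F|\le1$ on $|\omega-J|\le d/2$, and its maximum modulus on
$|\omega-J|\le d/40$ is at least $e^{-L}$ with $L\ge1$, then the real points of the smaller
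disc where $|F|\le\eta$ have measure at most $Cd\,\eta^{c/L}$. With $L=C\Lambda^3$ and
$\eta=e^{-\Lambda^5}$ this measure is at most $Ce^{-c\Lambda^2}$. Finally, $O(1/\e)$ such
discs cover $I_*$.
\end{proof}

\subsection{Infinite sequence of coordinate transformations}

We need the theorem of Cheng and Sun \cite{CS} with polynomial dependence on its
constants. The proof follows the usual scheme of Arnold and Moser.

\begin{lemma}\label{L5}
There are absolute constants $N,\delta_*>0$ with the following property. Let
$\delta<\delta_*$ and let $I$ be a closed interval of length $\delta$. Let
\[
F(\theta,J)=(\theta+\Omega(J),J)+H(\theta,J),\qquad\theta\in\T^2,
\]
be real analytic for $|\im\theta|,\ \dist(J,I)<\delta$, with $|\Omega|\le1/\delta$,
$|H|\le\delta^N$, and $|\det(\Omega',\Omega'')|\ge\delta$ on $I$. Suppose that every real
analytic graph of slope at most $\delta$ in this domain meets its image. Then KAM tori of
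slope at most $\delta$ cover $\T^2\times I$ up to measure $\delta^2$. For each of them there
is $J\in I$ such that the torus is within $\delta$ of $\T^2\times\{J\}$ and its frequency is
within $\delta$ of $\Omega(J)$.
\end{lemma}

\begin{proof}
In this proof $C$ is absolute and independent of $N$. Put
\[
\delta_j=\delta^{(3/2)^j},\quad K_j=\delta_j^{-2},\quad r_0=\delta/2,\quad
r_{j+1}=\delta_j^{107},\quad\sigma_0=\delta,\quad\sigma_{j+1}=\sigma_j-\delta_j/8 .
\]
We construct closed sets $I=I_0\supset I_1\supset\cdots$ and conjugate maps
$F_j=(\theta+\Omega^j(J),J)+H_j$ such that $|H_j|\le\delta_j^N$ for $|\im\theta|<\sigma_j$,
$\dist(J,I_j)<r_j$. The bounds on $\Omega^{j+1}-\Omega^j$ below give
$|(\Omega^j)'|\le\delta^{-3}$ within $r_j/2$ of $I_j$.

\emph{The step.} Let $I_{j+1}$ consist of the $J\in I_j$ such that
$\dist(k\cdot\Omega^j(J),2\pi\Z)\ge\delta_j^{100}$ for $0<|k|\le K_j$. Half of this bound
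holds on the complex $\delta_j^{106}$-neighborhood of $I_{j+1}$. There we apply \eqref{step}
with cutoff $K_j$ and with $S=(s(J),\lambda(J))$ the mean of $H_j$. Put
$\Omega^{j+1}=\Omega^j+s$. We obtain $\Phi_j=\id+O(\delta_j^{N-C})$ in $C^1$. On a
neighborhood half as large, the new map is
\[
(\theta+\Omega^{j+1}(J),\ J+\lambda(J))+O(\delta_j^{2N-C}).
\]
The real tori $J=\text{const}$ are graphs of slope at most $\delta$ in the initial
coordinates. So $|\lambda|\le\delta_j^{2N-C}$ for real $J$. The two constants theorem gives
$|\lambda|\le\delta_j^{0.9(2N-C)}$ within $r_{j+1}$ of $I_{j+1}$. For large $N$ we conclude that
$|H_{j+1}|\le\delta_{j+1}^N$.

\emph{Excluded parameters.} Multiply each $s$ by a cutoff that equals $1$ on $I_j$ and is
supported within $r_j/2$ of $I_j$. This extends $\Omega^j|_{I_j}$ to a function on $I$ that is
$\delta^{10}$-close to $\Omega$ in $C^2$. The determinant bound and Cauchy's estimates give
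$|k\cdot\Omega'|+|k\cdot\Omega''|\ge\delta^5|k|$ and $|\Omega'''|\le C\delta^{-4}$ on $I$. So on each
subinterval of length $\delta^{10}$, either the first or the second derivative of
$k\cdot\Omega^j$ has modulus at least $\delta^6$ throughout. There the set
$|k\cdot\Omega^j-2\pi n|<\delta_j^{100}$ has measure at most $C\delta_j^{47}$. There are at most
$C\delta_j^{-16}$ choices of $k$, $n$ and the subinterval. Hence
$|I_j\setminus I_{j+1}|\le\delta_j^{30}$.

\emph{The limit.} Let $I_\infty=\bigcap I_j$. The maps $\Phi^j=\Phi_0\circ\dots\circ\Phi_j$
converge uniformly on $\{|\im\theta|<\delta/2\}\times I_\infty$. For $J\in I_\infty$ the limit
parametrizes an invariant graph with linear motion and frequency $\Omega^\infty(J)$. We have
$\dist(k\cdot\Omega^\infty,2\pi\Z)\ge\delta_j^{100}/2$ for $0<|k|\le K_j$ and all $j$, so this
frequency is Diophantine.

On the real domain each $\Phi^j$ is injective and $\delta^{10}$-close to the identity in $C^1$.
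The compact sets $\Phi^j(\T^2\times I_{j+1})$ converge in the Hausdorff metric to the union of
the tori. Lebesgue measure is upper semicontinuous under such limits, so this union has
measure at least $(2\pi)^2|I_\infty|-C\delta^{10}$. It lies within $\delta^{10}$ of
$\T^2\times I$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\delta=e^{-\Lambda^6}$. Cover the set $\{J\in I_*:|\Delta(J)|>e^{-\Lambda^5}\}$ by
$O(1/\delta)$ intervals of length $\delta$, each of which meets it. Since
$|\Delta'|\le\e^{-C}$, we have $|\Delta|\ge\delta$ on each interval. The error in \eqref{nf} is
less than $\delta^N$, so Lemma \ref{L5} applies.

Together with Lemmas \ref{L3} and \ref{L4}, this shows that KAM tori cover the region
\[
170r\le|z-\omega_*|\le R/2,\qquad\dist(z,\mathcal Z)\ge170A\rho
\]
up to measure $O(\e)$. For each $q$ there are $O(q)$ relevant values of $p$. The total
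uncovered measure is therefore at most
\[
CA\rho+C\sum_{q\le Q}q\,(A\rho q^{-3}+\e)\le C'\rho .
\]
The statements on the frequencies follow from \eqref{Om} and \eqref{g}.
\end{proof}

\section{Sharpness of the persistence theorem}\label{sharp}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $g(z)=g_0+g_1z$. Choose $s_0\in2\pi\mathbb Q$ and $s_1\in\mathbb Q\setminus\{0\}$ with
$|s_i-\e g_i|\le\e^2$. Choose integers $k_1\ne0$ and $k_2$ with $k_1+k_2s_1=0$ and
$k_2s_0\in2\pi\Z$. With $t=e^{-|k_1|-|k_2|}$ define
\[
z_1=z+\e t\sin(k_1x+k_2y),\qquad x_1=x+z_1,\qquad y_1=y+s_0+s_1z_1 .
\]
Assumption \ref{A1} holds with $B$ independent of $\e$. The map preserves volume and has
zero flux, so Assumption \ref{A2} holds. The angle $k_1x+k_2y$ is conserved modulo $2\pi$.
Every graph contains a point where this angle is $\pi/2$, and along the orbit of that point
$z$ increases by $\e t$ at every step. So no graph is invariant.

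(b) Let $M$ be the time one map of
\[
\dot x=z,\qquad\dot y=\e\,(g(z)+\kappa\cos x\sin y),\qquad\dot z=-\e\sin x,
\]
with $\kappa=0$ if $m=0$ and $\kappa=1$ otherwise. Expansion in $\e$ gives Assumption \ref{A1},
after decreasing $\sigma$.

To check Assumption \ref{A2}, put $h=z^2/2-\e\cos x$ and
$\mathcal J=\operatorname{sign}(z)\max(h-\e,0)$. The function $\mathcal J$ is continuous and
conserved. It is nondecreasing in $z$, and strictly increasing where it is not zero. Suppose
that $M(\Gamma)$ lies strictly above a graph $\Gamma$; the other case is symmetric. The two
tori meet every vertical line, and $\mathcal J$ has the same maximum and minimum on both.
Comparing points on the vertical lines through the extrema shows that both extreme values
are zero. Then $\Gamma$ contains the invariant circle $x=\pi$, $z=0$, a contradiction.

On a KAM torus the lifts of $x$ and $y$ are both unbounded along every forward orbit. If
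$m=0$, the lift of $x$ is bounded in the region $h<\e$, which has measure at least $c\sqrt\e$.

Let $m\ge1$ and take $z(0)\in[s\rho,2s\rho]$, where $s$ is a small constant. Since
$\e/\rho^2\to0$, we have $z(t)=z(0)(1+o(1))$ for all $t$. The time average of $\cos x(t)$ is
\[
\frac{\int_0^{2\pi}\cos x\,(2h+2\e\cos x)^{-1/2}dx}{\int_0^{2\pi}(2h+2\e\cos x)^{-1/2}dx}
=-\frac{\e\,(1+o(1))}{2z(0)^2}=:-\beta,\qquad \beta\ge\frac{\rho^m}{9s^2}.
\]
For small $s$ we therefore have $|g(z(t))|\le\beta/4$. The function
$v(t)=\e\int_0^t(\cos x+\beta)\,dt$ is periodic and $O(\e/\rho)=o(1)$. The variable
$\tau=e^{-v}\tan(y/2)$ satisfies
\[
\dot\tau=\e\Big(-\beta\tau+\tfrac12g(z)\,(e^{-v}+e^{v}\tau^2)\Big).
\]
So $|\tau|\le1$ is forward invariant. Thus the scalar, $2\pi$-periodic equation for $y$ has one
solution that is bounded for $t\ge0$, and hence all its solutions are. The slab
$s\rho\le z\le2s\rho$ therefore meets no KAM torus.
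\end{proof}

\section{Break-up of invariant graphs}\label{break}

Suppose that the first assertion of Theorem \ref{T3} fails. Then there are maps $M_n$ with
$\e_n\to0$, whose perturbations converge to a triple $(X,Y,Z)$ satisfying (i)--(iii), and
which have invariant graphs $z=\gamma_n(x,y)$ in $\T^2\times G$. Put
$U_n=\{z\le\gamma_n(x,y)\}$. For large $n$, $M_n$ is a diffeomorphism near $\T^2\times G$ that
preserves each side of the graph. So a point near $\T^2\times G$ lies in $U_n$ if and only if
its image does.

Limits of closed sets are taken in the local Hausdorff (Kuratowski) sense, and we pass to
subsequences freely. A set is \emph{downward closed} if it is stable under decreasing the last
coordinate.

\subsection{Blow-up at a resonance}

Let $z_*=2\pi p/q\in G$ and $y_n\to y_*$. Introduce
\[
x=\theta,\qquad y=y_n+\sqrt{\e_n}\,\eta,\qquad z=z_*+\sqrt{\e_n}\,P .
\]
For a function $F$ put $F^q(\theta)=\frac1q\sum_{j=0}^{q-1}F(\theta+2\pi j/q,y_*,z_*)$. Up to
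$o(\sqrt{\e_n})$ on compact sets, $M_n^q$ is an Euler step of length $q\sqrt{\e_n}$ for
\begin{equation}\label{lim}
\dot\theta=P,\qquad\dot\eta=Y^q(\theta),\qquad\dot P=Z^q(\theta).
\end{equation}
This is the pendulum with torque of scattering theory \cite{Nei05,VNM}. It follows that the
limit $U_\infty\subset\T\times\R^2$ of the rescaled sets $U_n$ is closed, downward closed, and
invariant under \eqref{lim} in both directions of time.

In this subsection $\bar Y,\bar Z$ are evaluated at $(y_*,z_*)$. With
$\mathcal V(\theta)=\int_0^\theta Z^q$, the quantity $\mathcal E=\mathcal V(\theta)-P^2/2$ is conserved
for $\theta\in\R$.

\begin{lemma}\label{L6}
Suppose that $Z^q$ has no zero and that $\bar ZY^q-\bar YZ^q\not\equiv0$. Then a closed, downward
closed, invariant set $U$ of \eqref{lim} is either empty or all of $\T\times\R^2$.
\end{lemma}

\begin{proof}
Replacing $(\theta,t)$ by $(-\theta,-t)$ if necessary, assume $Z^q>0$. Then $\mathcal V$ is a
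diffeomorphism of $\R$, and $\mathcal E$ is defined on $\T\times\R^2$ modulo $2\pi\bar Z$. Along
each orbit $P$ increases from $-\infty$ to $+\infty$. The quantity
$J=\eta-(\bar Y/\bar Z)P$ satisfies
\[
\frac{dJ}{dP}=h(\mathcal E+P^2/2),\qquad
h=\Big(\frac{Y^q}{Z^q}-\frac{\bar Y}{\bar Z}\Big)\circ\mathcal V^{-1}.
\]
The function $h$ is analytic, has period $2\pi\bar Z$ and zero mean, and is not identically
zero. Integration by parts shows that $J$ has limits $J_\pm$ as $P\to\pm\infty$, with
$|J-J_\pm|\le C/|P|$ for $\pm P>0$. Moreover
\[
J_+-J_-=F(\mathcal E):=\sum_{k\ne0}h_k\,e^{ik\mathcal E/\bar Z}\int_\R e^{ikP^2/(2\bar Z)}\,dP .
\]
The Fresnel integrals do not vanish, so the continuous function $F$ is not constant.

The functions $(\mathcal E,J_-,P)$ are global coordinates, and $U$ corresponds to a closed set
$\Sigma$ in the cylinder of pairs $(\mathcal E,J_-)$. Take an orbit in $U$ and its point with
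$P=-L$. Lower $P$ by amounts in $[0,4\pi\bar Z/L]$, keeping $\theta$ and $\eta$ fixed. The
resulting points lie in $U$. Their values of $\mathcal E$ fill the whole circle, while $J_-$
changes by $O(1/L)$. Letting $L\to\infty$, we find that $\Sigma$ is a union of circles
$J_-=\text{const}$.

The same argument at $P=+L$ shows that $\Sigma$ is a union of curves $J_+=\text{const}$. The set
of values of $J_-$ on $\Sigma$ is therefore invariant under all translations by
$F(\mathcal E)-F(\mathcal E')$. These fill an interval around $0$, so the set is empty or $\R$.
\end{proof}

\subsection{The limiting profile}

Let $\mathcal P\subset\T\times\R$ be the limit of the projections of $U_n$ to the $(y,z)$
cylinder. It is closed and downward closed, and
$\{z\le a\}\subset\mathcal P\subset\{z\le b\}$.

\begin{lemma}\label{L7}
The set $\mathcal P$ is invariant under the averaged flow $\dot y=\bar Y$, $\dot z=\bar Z$.
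\end{lemma}

\begin{proof}
We use the criterion of Bony and Brezis \cite{Bon,Bre}. A closed set is invariant under a
Lipschitz vector field if, at each point where a ball touches the set from outside, the field is
tangent to that ball.

It suffices, then, to consider a smooth function $\Phi(y,z)$ whose restriction to $\mathcal P$ has
a strict local maximum at $(y_*,z_*)\in\partial\mathcal P$. Put $\ell=\nabla\Phi(y_*,z_*)$ and
$\psi(x)=\ell\cdot(Y,Z)(x,y_*,z_*)$. We must show that $\bar\psi=0$. Suppose $\bar\psi>0$; for
$\bar\psi<0$, run the same argument backward in time.

Choose $p_n=(x_n,y_n,z_n)\in U_n$ maximizing $\Phi$ over a fixed small neighborhood of
$(y_*,z_*)$. Then $(y_n,z_n)\to(y_*,z_*)$. If $N\e_n\to0$ and $x^{(j)}$ denotes the first coordinate
of $M_n^jp_n$, maximality gives
\begin{equation}\label{max}
0\ge\Phi(M_n^Np_n)-\Phi(p_n)=\e_nN\Big(\frac1N\sum_{j<N}\psi(x^{(j)})+o(1)\Big).
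\end{equation}
Put $s_n=z_n-z_*$. There are three cases.

\emph{Case 1: $z_*/2\pi$ is irrational.} By unique ergodicity we can fix $N$ such that
$\sum_{j<N}\psi(x+jz_*)>0$ for all $x$. This contradicts \eqref{max}.

\emph{Case 2: $z_*=2\pi p/q$ and $|s_n|/\sqrt{\e_n}\to\infty$.} Take
$N=q\lfloor2\pi/(q|s_n|)\rfloor$. Then $\e_nN^2\to0$, so $x^{(j)}=x_n+jz_*+js_n+o(1)$ for $j<N$. The
average in \eqref{max} is asymptotic to a Riemann sum for $\bar\psi$, again a contradiction.

\emph{Case 3: $z_*=2\pi p/q$ and $s_n/\sqrt{\e_n}\to P_0$.} Blow up at $(y_n,z_*)$. The set
$U_\infty$ contains a ray $\{(\theta_0,0,P):P\le P_0\}$, and $\ell\cdot(\eta,P)$ is bounded above on
$U_\infty$. Write $\psi^q=\bar\psi+\kappa'(\theta)$ with $\kappa$ periodic. Along \eqref{lim},
\[
\frac d{dt}\big(\ell\cdot(\eta,P)-\kappa(\theta)/P\big)=\bar\psi+O(P^{-2}).
\]
We reach a contradiction if some orbit starting on the ray has $|P|$ large for all large $|t|$. If
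$\bar Z(y_*,z_*)=0$, then $\mathcal V$ is bounded, and any very negative initial $P$ will do.
Otherwise take $P$ very negative and such that $\mathcal E$ is a regular value of $\mathcal V$. The
orbit then moves on a half-line of $\{\mathcal V\ge\mathcal E\}$ with a simple turning point, and
$|P|\to\infty$ as $|t|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The boundary $\partial\mathcal P\subset\T\times G$ is invariant under the averaged flow and meets
every vertical line. By (ii) it contains a nonconstant orbit. If $\bar Z$ vanished along this orbit,
the orbit would be horizontal, and by analyticity (i) would fail. So $\partial\mathcal P$ contains a
compact orbit arc on which $\bar Z\ne0$.

As $q\to\infty$, $Z^q\to\bar Z$ uniformly in all variables. By (iii), the arc therefore crosses a line
$z=z_*=2\pi p/q$ at a point $(y_*,z_*)$ where $Z^q$ has no zero and $\bar ZY_q-\bar YZ_q\neq0$. The
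latter number is the $q$th Fourier coefficient of $\bar ZY^q-\bar YZ^q$, so Lemma \ref{L6} applies.

Let $S_n$ be the closed set of those $y$ for which $(y,z_*)$ lies in the projection of $U_n$. The arc
has points above the line arbitrarily near $(y_*,z_*)$, and $U_n$ is downward closed. Hence
$\dist(y_*,S_n)\to0$.

The complement of $\mathcal P$ is invariant and accumulates at $(y_*,z_*)$, and the flow is
transverse to the line. So there are points $(y',z_*)\notin\mathcal P$ with $y'$ arbitrarily near
$y_*$. Each such $y'$ has a fixed neighborhood that misses $S_n$ for large $n$. Take the point of
$S_n$ nearest to $y'$, and let $y'\to y_*$ slowly. This produces $y_n\in S_n$ with $y_n\to y_*$ such that
$y_n$ is an endpoint of a gap of $S_n$ whose length divided by $\sqrt{\e_n}$ tends to infinity.

Blow up at $(y_n,z_*)$. Then $U_\infty$ contains a point with $\eta=P=0$, and it misses one of the
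quadrants $\{P>0,\ \pm\eta>0\}$. This contradicts Lemma \ref{L6} and proves the first assertion.

For density we add to $Z$ only zero mean functions of $y$, and to $Y$ only functions of $x$. Such
changes preserve $\mathcal B_0$. The first Fourier coefficient of $\bar Z$ in $y$ traces a curve in
$\mathbb C$ as $z$ runs over $G$, and this curve has measure zero. So adding
$\operatorname{Re}(te^{iy})$ to $Z$, for almost any $t\in\mathbb C$, gives (i), which is an open
condition. Similarly, adding $(t_1,t_2\cos y)$ to $(Y,Z)$, for almost any $(t_1,t_2)\in\R^2$, gives (ii)
with $y_0=0$.

Finally add $\sum_{q\ge1}2\operatorname{Re}(c_qe^{iqx})$ to $Y$. This does not change $\bar Y$ or
$\bar Z$. The inequality in (iii) fails for $p/q$ only if $c_q$ lies on the curve
$y\mapsto(\bar YZ_q/\bar Z-Y_q)(y,2\pi p/q)$, defined where $\bar Z\ne0$. Choose each $c_q$ as small as we
wish and off these curves.
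\end{proof}

\section{Application to a family of volume-preserving maps}\label{appl}

Let $g$ be analytic, positive on $G$ and not affine. For $\kappa\in\R$ consider
\[
z_1=z+\e\Big(\kappa\sin y+\frac{\sin x}{2-\cos x}\Big),\qquad
x_1=x+z_1,\qquad y_1=y+\e g(z_1).
\]
This is a composition of shears. It preserves volume and has zero flux, so it has the intersection
property for every $\kappa$.

If $\kappa=0$, or more generally $\kappa=O(\e)$, Theorem \ref{T1} shows that KAM tori cover
$\T^2\times G$ up to measure $O(\sqrt\e)$. No convexity of $g$ is needed.

If $\kappa\ne0$ is fixed, then as $\e\to0$ the perturbation converges to a triple with $Y=g(z)$ and
$\bar Z=\kappa\sin y$. Conditions (i) and (ii) hold. Since
\[
\frac{\sin x}{2-\cos x}=2\sum_{k\ge1}(2-\sqrt3)^k\sin kx,
\]
we have $\bar ZY_q-\bar YZ_q=-gZ_q\ne0$ for every $q\ge1$, which is (iii). By Theorem \ref{T3}, for all
small $\e$ there is no invariant graph in $\T^2\times G$. This is so even though the averaged system is
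integrable and, for small $\kappa$, has a family of invariant curves winding around the cylinder.

\section{Conclusions}\label{conc}

Under the zero mean condition, tori persist for all admissible perturbations exactly when the slow
frequency is not an affine function of the fast one. They then miss a set of measure
$O(\e^{1/(m+2)})$. Without the zero mean condition, invariant graphs are generically absent for all
small $\e$.

Two questions remain open. The exponent $1/(m+2)$ is optimal as a function of $m$, but our examples for
$m\ge1$ place the zero of $g$ at a resonance and do not preserve volume. A better exponent may hold, for
instance, when the zeros of $g$ are Diophantine. Also, Theorem \ref{T3} does not exclude invariant tori
that are not graphs, so it does not by itself produce orbits that cross the whole domain.

\end{document}
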